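# LARGE DEVIATION ASYMPTOTICS AND GEOMETRIC ERGODICITY FOR SIMULATING NETWORKS

Claude

*Autonomous unpublished manuscript*

Let $\boldsymbol\Phi$ be the queue-length process of a Markovian network with any number of buffers, and let
$$\phi_n:=n^{-1}\sum_{k=0}^{n-1}F(\Phi(k))$$
be the standard estimator of the steady-state mean $\phi=\pi(F)$, where $F$ grows like $|x|^p$. The policy is constant on polyhedral regions, and two accessibility conditions are imposed. These hold for Jackson and generalized processor sharing networks, and for static priority, MaxWeight and longest-queue-first networks with arrivals at each buffer. The main results are as follows:

1. A single exponential moment of $\pi$ implies geometric ergodicity, stability of the fluid limits, and a large deviation principle for $\pi$. If $\theta$ is the tail exponent of $\pi$, then fluid limits drain in time $O(\theta^{-2})$.

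2. The upper error probability satisfies
$$\lim_{n\to\infty}n^{-1/(1+p)}\log\mathsf P\{\phi_n\ge\phi+\varepsilon\}=-(\varepsilon/\Theta)^{1/(1+p)}.$$
The constant $\Theta$ has a variational formula, lies between two powers of $\theta$, and is finite exactly when the network is geometrically ergodic. In that case logarithmic asymptotics are obtained for all errors between the orders $n^{-1/2}$ and $n^p$.

3. Smooth homogeneous control-variates change only the constant in the two-sided error probability, unless they solve Poisson's equation to leading order. The best constant is the value of a convex program.

## 1. Introduction

This paper concerns the probability of error when a queueing network is simulated in order to estimate the mean of an unbounded function. The basic example is the total population $F(x)=|x|$, where $|\cdot|$ denotes the $\ell_1$ norm.

The large deviation principle (LDP) of Donsker and Varadhan [8] and the spectral theory of [17] do not cover this problem. Meyn [18] showed that the two error probabilities behave differently. For near-monotone $F$, the probability $\mathsf P\{\phi_n\le\phi-\varepsilon\}$ decays exponentially under little more than positive recurrence. The probability $\mathsf P\{\phi_n\ge\phi+\varepsilon\}$ has exponential rate zero, even for the $M/M/1$ queue. Network models, explicit bounds on rate functions and multiple control-variates are proposed there as subjects for further work.

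The true order of the upper error probability has since been found for a single queue. Blanchet, Glynn and Meyn [3] obtained the speed $\sqrt n$ for the $M/M/1$ queue, and Duffy and Meyn [9] treated the area under a busy period. Bazhba, Blanchet, Rhee and Zwart [2] proved an LDP with speed $n^{1/(1+p)}$ for the reflected random walk, and scalar diffusions are treated in [1]. There are two obstacles to a corresponding theory for networks.

The first is stability. Stable fluid limits imply positive recurrence and polynomial moments [6, 7]. However, a stable network may have an unstable fluid model [4], and stable fluid limits do not imply an exponential tail [13]. Gamarnik and Meyn [13] prove that geometric ergodicity implies an exponential tail. The converse is false for general policies. For example, take a single queue with arrival rate $1$, whose service rate is $1$ on the intervals $[2^k,2^k+k]$ and $2$ elsewhere. We show that the converse is true for the homogeneous policies considered here.

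The second obstacle is the sample-path LDP. The general theorem of Dupuis and Ellis [10] (see also [15]) requires that any two states can be joined in a number of steps proportional to their distance. This fails under priorities and under MaxWeight, since a job in an unserved buffer cannot be removed until the schedule changes. Particular models have been treated by other methods, including MaxWeight on convex rate regions [23] and the stationary law of generalized Jackson networks [22].

To illustrate the results, consider $d$ buffers with Poisson arrivals of rates $\lambda_i\ge0$ and a routing matrix of spectral radius less than one. In state $x\in\mathbb Z_+^d$, buffer $i$ completes services at rate $\mu_i(x)$. This rate is zero when $x_i=0$, and $\mu(x)\ne0$ when $x\ne0$. The chain $\boldsymbol\Phi$ is obtained by uniformization at a rate strictly larger than the largest total event rate. We impose three conditions.

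**(N1)** The vector $\mu(x)$ is determined by finitely many tests of the form $a\cdot x\le c$, with $a\in\mathbb Z^d$.

**(N2)** Deleting jobs from unserved buffers does not change the decision. That is, if $x\le y$, and $x_i=y_i$ whenever $\mu_i(y)>0$, then $\mu(x)=\mu(y)$.

**(N3)** Either every $\lambda_i$ is positive, or every nonempty buffer is served and every buffer can be reached by an arriving job.

Conditions (N1) and (N2) hold for preemptive static priorities, for longest-queue-first, and for MaxWeight with queue-length weights. Condition (N2) is vacuous when every nonempty buffer is served.

**THEOREM 1.1.** *Suppose that (N1)–(N3) hold and that $\boldsymbol\Phi$ is positive recurrent, with $\phi=\pi(F)<\infty$ for $F(x)=|x|$. Then:*

(i) *There are constants $\theta,B\in[0,\infty)$ such that, for each $\varepsilon>0$ and each initial condition,*
$$\lim_{r\to\infty}\frac1r\log\pi\{|x|\ge r\}=-\theta,\qquad \lim_{n\to\infty}\frac1{\sqrt n}\log\mathsf P_x\{\phi_n\ge\phi+\varepsilon\}=-B\sqrt\varepsilon .$$

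(ii) *$K^{-1}\theta^{3/2}\le B\le K\theta$, where $K$ depends only on the topology, the tests in (N1), and a lower bound on the nonzero transition probabilities.*

(iii) *Each of the conditions $\theta>0$ and $B>0$ is equivalent to geometric ergodicity.*

The constant $K$ does not degenerate in heavy traffic. The order $\theta^{3/2}$ is attained by the $M/M/1$ queue.

The main idea is the following. If a fluid path can stay away from the origin for a long time at little cost, then a small surplus of arrivals turns it into a slowly expanding spiral. The growth is linear in the surplus, while the cost is quadratic. Large queues are then cheap to produce, so $\theta$ must be small.

Section 2 states and proves the general results, Theorems 2.2 and 2.3. Section 3 treats control-variates and contains the proof of Theorem 1.1. Section 4 contains conclusions.

## 2. Large deviation asymptotics for homogeneous chains

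Throughout, $\boldsymbol\Phi$ is an irreducible chain on $\mathsf X=\mathbb Z_+^d$ with transition kernel $P$. There is a map $m$ from $\mathsf X$ to a finite set $\mathsf M$ of *modes*, such that the law of the jump from $x$ depends only on $m(x)$ and has finite support. Let $D\ge1$ bound the size of the jumps, and let $\varrho\in(0,1)$ be a lower bound on the nonzero transition probabilities. A *trajectory* is a finite sequence of states that has positive probability. We assume the following, for some integer $n_0\ge1$.

**(A1)** There are vectors $a_1,\dots,a_J\in\mathbb Z^d$, including the unit vectors $e_i$, and a constant $R\ge1$, such that $m(x)$ is determined by the numbers $a_j\cdot x$ truncated to $[-R,R]$.

**(A2)** $P(x,x)>0$ and $P^{n_0}(x,x+e_i)>0$ for all $x$ and $i$.

**(A3)** There is a vector $w$ of positive integers with the following property. If $y\ge x$ and $m(y)\ne m(x)$, then $P^{n_0}(y,y')>0$ for some $y'\ge x$ with $w\cdot y'<w\cdot y$.

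Thus work can always be added, while surplus work need be removable only when it affects the dynamics. A constant is called *structural* if it depends only on $d,\{a_j\},D,\varrho,n_0,w$. The letter $K$ denotes a structural constant that may change from line to line.

The *facet* $\Sigma(x)$ of $x\in\mathbb R_+^d$ is the set of points at which each form $a_j\cdot(\,\cdot\,)$ has the same sign ($-$, $0$ or $+$) as at $x$. Let $N_m(n)$ be the number of times $k<n$ at which the mode is $m$. Put $Z=(\Phi,N)$, and define
$$Z^r(t):=r^{-1}Z(\lfloor rt\rfloor),\qquad \Phi^r(t):=r^{-1}\Phi(\lfloor rt\rfloor).$$
A *path* is a Lipschitz function $z=(q,\nu):[0,T]\to\mathbb R_+^d\times\mathbb R^{\mathsf M}$ with $\nu(0)=0$. We use the same word for $q$ alone. The uniform norm is denoted $\|\cdot\|$.

**PROPOSITION 2.1.** *There are Borel functions $L_\Sigma$ with values in $[0,\infty]$, one for each facet, such that the action*
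$$I(z):=\int_0^TL_{\Sigma(q(t))}(\dot z(t))\,dt$$
*has the following properties, for all finite $T$, $R_0$ and $\alpha$.*

(i) *If $y_r/r\to q(0)$ and $\delta>0$, then $\liminf_r r^{-1}\log\mathsf P_{y_r}\{\|Z^r-z\|<\delta\}\ge-I(z)$.*

(ii) *For each set $E$ that is closed in the uniform norm,*
$$\limsup_{r\to\infty} r^{-1}\log\max_{|y|\le R_0r}\mathsf P_y\{Z^r\in E\}\le-\inf\{I(z):z\in E,\ |q(0)|\le R_0\}.$$

(iii) *The set $\{z:I(z)\le\alpha,\ |q(0)|\le R_0\}$ is compact.*

(iv) *A path has finite action if and only if it is a uniform limit of scaled trajectories along some sequence $r\to\infty$. In this case $I(z)\le T\log(1/\varrho)$.*

*The same statements hold for $\Phi^r$, with an action $I(q)$ of the same form, and $I(q)=\min_\nu I(q,\nu)$.*

The action is additive under concatenation. Since facets are cones, the rescaled path $\kappa z(\cdot/\kappa)$ has action $\kappa I(z)$. Define the quasipotential and its smallest slope by
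$$U(x):=\inf\{I(q):T\ge0,\ q(0)=0,\ q(T)=x\},\qquad\theta:=\inf_{|x|=1}U(x).$$
By (A2), the state $\lfloor rx\rfloor$ can be reached from $0$ in exactly $\lfloor rn_0|x|\rfloor$ steps. Hence scaling, the Arzelà–Ascoli theorem and Proposition 2.1(iv) give
$$\theta|x|\le U(x)\le K_1|x|,\qquad K_1:=n_0\log(1/\varrho).\tag{1}$$

**THEOREM 2.2.** *The following are equivalent:*

(a) *$\boldsymbol\Phi$ is positive recurrent, and $\sum_x\pi(x)e^{a|x|}<\infty$ for some $a>0$.*

(b) *$\theta>0$.*

(c) *For some $T_0>0$, every path on $[0,T_0]$ with $|q(0)|\le1$ and $I(q)=0$ satisfies $q(T_0)=0$.*

(d) *$\boldsymbol\Phi$ is geometrically ergodic.*

*When they hold, one can take $T_0=K/\theta^2$. Moreover, the measures $\pi(r\,\cdot)$ satisfy the LDP on $\mathbb R^d_+$ with speed $r$ and good rate function $U$. For every positive recurrent chain, $r^{-1}\log\pi\{|x|\ge r\}\to-\theta$.*

By Proposition 2.1, every limit in distribution of $\Phi^r$ is supported on paths of zero action. The implication (a)$\Rightarrow$(c) is therefore a converse to the fluid stability theorem. Positive recurrence alone would not suffice, as shown by the ergodic quarter-plane walks with zero interior drift in [11]. The implication (a)$\Rightarrow$(d) is analogous to E. Milman's theorem that concentration implies a spectral gap under convexity [20], with homogeneity in place of convexity and without reversibility. A different link between the spectrum and the action is given in [16].

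We call $F$ a *large function of degree* $p>0$ if
$$F(x)=f_{m(x)}(x)+o(|x|^p),\qquad |x|\to\infty,$$
where each $f_m$ is continuous on $\mathbb R_+^d$ and positively homogeneous of degree $p$. Dependence on the mode is needed to accommodate control-variates. Set $s:=1/(1+p)$, and define
$$\mathcal A_F(z):=\sum_m\int_0^Tf_m(q(t))\,d\nu_m(t),\qquad \Theta(F):=\sup\{\mathcal A_F(z):T\ge0,\ q(0)=0,\ I(z)\le1\}.\tag{2}$$
Write $S(n):=n(\phi_n-\phi)$, and let $\tau$ be the first return time to the origin. The asymptotic variance is $\sigma^2:=\mathsf E_0[S(\tau)^2]/\mathsf E_0[\tau]$.

**THEOREM 2.3.** *Suppose that $\boldsymbol\Phi$ is positive recurrent, and that $F$ is a $\pi$-integrable large function of degree $p$. Write $\Theta=\Theta(F)$, and fix $x\in\mathsf X$.*

(i) *$\Theta>0$ if and only if $\limsup_{|y|\to\infty}F(y)/|y|^p>0$.*

(ii) *If $\theta>0$, then $\Theta<\infty$, and for each $\varepsilon>0$,*
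$$\lim_{n\to\infty}n^{-s}\log\mathsf P_x\{\phi_n\ge\phi+\varepsilon\}=-(\varepsilon/\Theta)^s.\tag{3}$$
*The limit is $-\infty$ when $\Theta=0$.*

(iii) *If $\theta>0$ and $\Theta>0$, then $0<\sigma^2<\infty$. Whenever $t_n/\sqrt n\to\infty$ and $t_n/n^{1+p}\to0$,*
$$-\log\mathsf P_x\{S(n)\ge t_n\}\sim\min_{0\le y\le t_n}\Big\{\frac{(t_n-y)^2}{2\sigma^2n}+\Big(\frac y\Theta\Big)^s\Big\}.\tag{4}$$

(iv) *If $\theta=0$ and $\liminf_{|y|\to\infty}F(y)/|y|^p>0$, then $\Theta=\infty$, and (3) holds with limit zero.*

(v) *If $\theta>0$ and $F(y)=|y|^p$, then*
$$\frac{\theta^{-1-p}}{(1+p)D}\le\Theta\le K\theta^{-2-p}.$$

Applied to $F$ and $-F$, part (ii) gives a full LDP for $\phi_n$ with speed $n^s$. In (4), Gaussian behavior gives way to that of a single long excursion when $t_n$ is of order $n^{1/(2-s)}$. This is $n^{2/3}$ for the mean queue length. The form of (4) goes back to Nagaev's work on independent summands [21]; see also [5].

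### 2.1. Sample paths

The next lemma replaces the communication condition of [10].

**LEMMA 2.4.** *For $1\le i\le k$, let $\Gamma_i$ be a set of trajectories with common length $n_i$ and common initial state $x_i$. Let $y\in\mathsf X$, and suppose that, for every choice of $\gamma_i\in\Gamma_i$,*
$$|y-x_1|+\sum_{i<k}|\gamma_i(n_i)-x_{i+1}|\le\Delta .$$
*Given such a choice, list the increments of $Z$ along $\gamma_1,\dots,\gamma_k$ in succession, and let $\hat Z(n)$ be the sum of the first $n$. Then, with $\mathsf P_y$-probability at least $e^{-K\Delta}\prod_i\mathsf P_{x_i}(\Gamma_i)$, there is a choice for which*
$$|Z(n)-Z(0)-\hat Z(n)|\le K\Delta,\qquad n\le n_1+\dots+n_k.$$

PROOF. A virtual state $\hat x$ starts at $y$, is moved to $x_1$, follows $\gamma_1$, is moved to $x_2$, and so on. We construct a real trajectory from $y$, with current state $\hat y$, by three rules.

- When the virtual state is moved to $x_i$, add $(x_i-\hat y)_+$ to the real state, using (A2).
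- Before each virtual step, apply (A3) repeatedly until $m(\hat y)=m(\hat x)$.
- Then let both states make the same jump.

The extra steps are chosen by a fixed rule depending only on $(\hat x,\hat y)$. Each rule leaves $\hat y\ge\hat x$.

A move of size $u$ requires at most $n_0u$ extra steps, and increases $w\cdot(\hat y-\hat x)$ by at most $u\max_iw_i$. Each use of (A3) takes $n_0$ steps and reduces this nonnegative integer. The total number of extra steps is therefore at most $n_0(1+\max_iw_i)\Delta$.

Every other step has the same probability, and the same increment of $Z$, as the corresponding virtual step. This gives the bound on $Z-\hat Z$. It also shows that the real trajectory has probability at least $e^{-K\Delta}\prod_i\mathsf P_{x_i}(\gamma_i)$.

Two different choices produce real trajectories that agree until the first virtual step at which the choices differ, and that differ at this step. The corresponding events are disjoint, so their probabilities can be added. □

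As in [10], the functions $L_\Sigma$ are defined through local chains. A facet $\Sigma$ is relatively open in its linear span $\operatorname{lin}\Sigma$, which is the rational subspace cut out by the forms that vanish on $\Sigma$. Choose $v\in\Sigma\cap\mathbb Z^d$. Let $\mathsf X_\Sigma$ be the set of $x\in\mathbb Z^d$ such that $x+kv\in\mathsf X$ for large $k$, and on this set define
$$P_\Sigma(x,y):=\lim_{k\to\infty}P(x+kv,y+kv).$$
By (A1) the sequence is eventually constant, and so is the mode.

The local chain satisfies (A2). It is invariant under translation by the lattice $\Lambda_\Sigma:=\mathbb Z^d\cap\operatorname{lin}\Sigma$, and each point of $\operatorname{lin}\Sigma$ lies within a bounded distance of this lattice. The local and original chains have the same states, modes and transitions wherever the forms not vanishing on $\Sigma$ have the signs of $\Sigma$ and absolute value at least $R$.

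If the $q$-component of $\beta$ lies in $\operatorname{lin}\Sigma$, define
$$L_\Sigma(\beta):=\sup_{\delta>0}\ \liminf_{n\to\infty}\ -\frac1n\log\max_{x\in\mathsf X_\Sigma,\,|x|\le\delta n}\mathsf P^\Sigma_x\{|Z(n)-Z(0)-n\beta|\le\delta n\}.\tag{5}$$
Otherwise set $L_\Sigma(\beta)=\infty$. This function is lower semicontinuous. The definition for $\Phi$ in place of $Z$ is identical, as is the proof that follows.

PROOF OF PROPOSITION 2.1. Fix a path $z$ and $\varepsilon\in(0,1)$, and put $g(t):=L_{\Sigma(q(t))}(\dot z(t))$. Constants $C$ may depend on $z$ and $T$, but not on $\varepsilon$.

A Lipschitz function has derivative zero almost everywhere on its zero set. Hence $\dot q(t)\in\operatorname{lin}\Sigma(q(t))$ for almost every $t$. Let $\tilde g$ be any integrable function, and let $\delta_t>0$ be any tolerances. By Lebesgue's differentiation theorem and Vitali's covering theorem, there are finitely many disjoint intervals $[t_i,t_i+h_i]$ that cover all of $[0,T]$ except a set of measure at most $\varepsilon$, and that have the following properties. Here $\Sigma_i=\Sigma(q(t_i))$ and $\beta_i=\dot z(t_i)$.

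- $\dot q(t_i)\in\operatorname{lin}\Sigma_i$, and $|z(t_i+u)-z(t_i)-u\beta_i|\le\delta_{t_i}h_i/2$ for $0\le u\le h_i$.
- $\int_{t_i}^{t_i+h_i}|\tilde g-\tilde g(t_i)|\,dt\le\varepsilon h_i$.
- Each form that is nonzero at $q(t_i)$ is nonzero on the closed ball about $q(t_i)$ of radius $(\operatorname{Lip}z+D+2)h_i$.

For large $r$, the kernels $P$ and $P_{\Sigma_i}$ agree on the dilation of this ball by $r$.

*Lower bound.* Suppose that $I(z)<\infty$, and take $\tilde g=g$ and $\delta_t=\varepsilon$. By (5), for each $i$ there are arbitrarily large $n_i$, and states $x_i$ with $|x_i|\le\varepsilon n_i$, such that
$$\mathsf P^{\Sigma_i}_{x_i}\{|Z(n_i)-Z(0)-n_i\beta_i|\le\varepsilon n_i\}\ge e^{-n_i(g(t_i)+\varepsilon)}.$$
Fix $n_i$ so large that every point of $\operatorname{lin}\Sigma_i$ is within $\varepsilon n_i$ of $\Lambda_{\Sigma_i}$. For $0\le j<\lfloor rh_i/n_i\rfloor$, translate this set of trajectories by a vector of $\Lambda_{\Sigma_i}$ lying within $\varepsilon n_i$ of $rq(t_i)+jn_i\dot q(t_i)$. For large $r$ the translates are sets of trajectories of $P$. The product of their probabilities, over all $i$ and $j$, is at least $e^{-r(I(z)+2\varepsilon T)}$.

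Apply Lemma 2.4 to these sets in their natural order. Within the $i$th interval, each move has size at most $3\varepsilon n_i$. The initial move and the moves between intervals have total size at most $C\varepsilon r+o(r)$. Thus $\Delta\le C\varepsilon r$ for large $r$.

The total length differs from $rT$ by at most $\varepsilon r+O(1)$, and $\hat Z(n)$ stays within $C\varepsilon r$ of $r(z(n/r)-z(0))$. Consequently,
$$\mathsf P_{y_r}\{\|Z^r-z\|\le C\varepsilon\}\ge e^{-r(I(z)+C\varepsilon)}$$
for large $r$. This proves (i).

*Upper bound.* Fix $G<\infty$, and take $\tilde g=\min(g,G)$. Choose $\delta_t$ so that the lower limit in (5), for the facet $\Sigma(q(t))$ with $\beta=\dot z(t)$ and $\delta=\delta_t$, exceeds $\tilde g(t)-\varepsilon$. Let $0<\delta<\min_i h_i\min(1,\delta_{t_i}/8)$.

Suppose that $\|Z^r-z\|\le\delta$, with $r$ large, and consider the $n$ steps between $\lfloor rt_i\rfloor$ and $\lfloor r(t_i+h_i)\rfloor$. The chain starts within $\delta_{t_i}n$ of $\Lambda_{\Sigma_i}$, and it cannot leave the region where $P=P_{\Sigma_i}$. The increment of $Z$ is within $\delta_{t_i}n$ of $n\beta_i$. By the Markov property, the probability of this happening for every $i$ is at most $\exp\{-r\sum_ih_i(\tilde g(t_i)-\varepsilon)+o(r)\}$. The sum is at least $\int\tilde g\,dt-(2T+G)\varepsilon$.

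Now take $G$ large and then $\varepsilon$ small. We find that for each $\alpha<I(z)$ there is $\delta>0$ with
$$\limsup_{r\to\infty}r^{-1}\log\sup_y\mathsf P_y\{\|Z^r-z\|\le\delta\}\le-\alpha.\tag{6}$$

A trajectory of length $\lfloor rT\rfloor$ has probability at least $\varrho^{rT}$, so (i) and (6) give (iv). They also show that $I$ is lower semicontinuous. By (iv), paths of finite action are $(D+1)$-Lipschitz, and (iii) follows.

For (ii), fix $\alpha$ below the infimum. Cover the compact set of $(D+1)$-Lipschitz paths with $|q(0)|\le R_0$ by finitely many open balls, each of which either misses $E$ or satisfies (6). Their union contains $Z^r$ for large $r$, since $Z^r$ is within $O(1/r)$ of this compact set.

Finally, comparing (i) for each of $Z^r$ and $\Phi^r$ with (ii) and (iii) for the other gives $I(q)=\min_\nu I(q,\nu)$. □

### 2.2. The cost of growth

In this subsection $L_\Sigma$ refers to the process $\Phi$. We first show that a small additional velocity within a facet has quadratic cost.

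**LEMMA 2.5.** *There is a structural constant $K_0$ such that*
$$L_\Sigma(\beta+v)\le2L_\Sigma(\beta)+K_0|v|^2$$
*whenever $v\in\Sigma$, $|v|\le1/K_0$ and $L_\Sigma(\beta)\le1/K_0$.*

PROOF. We may assume $\Sigma\ne\{0\}$. Its closure is a rational polyhedral cone, and so is generated by nonzero vectors $u_1,\dots,u_k\in\mathbb Z_+^d\cap\Lambda_\Sigma$. Put $u_0=0$ and $\ell=n_0\max_i|u_i|$. By (A2), $P_\Sigma^\ell(x,x+u_i)\ge\varrho^\ell$ for all $x$ and $i$. With $\alpha=\varrho^\ell/(2k+2)$ we can therefore write
$$P_\Sigma^\ell=\alpha\sum_{i=0}^kT_i+(1-(k+1)\alpha)Q,$$
where $T_i$ is translation by $u_i$ and $Q$ is a Markov kernel. All of these kernels commute. Hence
$$P_\Sigma^{\ell n}(x,E)=\sum_{c}\Pi_n(c)\,Q^{n-|c|}\Big(x,\,E-\sum_ic_iu_i\Big),\tag{7}$$
where $c=(c_0,\dots,c_k)$ and $\Pi_n$ is a multinomial distribution.

By Stirling's formula, $\Pi_n(c)=\exp\{-n\mathcal H(c/n)+O(\log n)\}$ uniformly in $c$. The relative entropy $\mathcal H$ vanishes only at $(\alpha,\dots,\alpha)$. Near this point it is smooth with positive definite Hessian, so that $|\nabla\mathcal H|^2\le K\mathcal H$ there. Taylor's formula then provides a structural $\varepsilon_1>0$ such that
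$$\mathcal H(t+e)-\mathcal H(t)\le\mathcal H(t)+K|e|^2\qquad\text{if }\mathcal H(t)\le\varepsilon_1\text{ and }|e|\le\varepsilon_1,\tag{8}$$
with $t+e$ in the interior of the simplex.

Write $L=L_\Sigma(\beta)$, and let $\delta>0$ be small. Apply (5), rounding the time to a multiple of $\ell$. For infinitely many $n$ there is a state $x$ with $|x|\le\delta\ell n$ such that the ball $E$ of radius $\delta\ell n$ about $x+\ell n\beta$ satisfies $P^{\ell n}_\Sigma(x,E)\ge e^{-\ell n(L+\delta)}$. The sum (7) has polynomially many terms, so one of them is at least $e^{-\ell n(L+2\delta)}$. Its index satisfies $\mathcal H(c/n)\le\ell(L+3\delta)$.

Write $\ell v=\sum_{i\ge1}\gamma_iu_i$ with $\gamma_i\ge0$. The norm is additive on the orthant, so $\sum_i\gamma_i\le\ell|v|$. Define $c'$ by transferring $\lfloor n\gamma_i\rfloor$ units from $c_0$ to $c_i$, for each $i\ge1$. Then $|c'|=|c|$ and $|c'-c|\le2n\ell|v|$. If $K_0$ is large, then (8) applies and gives
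$$\Pi_n(c')\ge\Pi_n(c)\exp\{-n\ell(L+3\delta)-Kn|v|^2-O(\log n)\}.$$

Let $E'=E+\sum_i\lfloor n\gamma_i\rfloor u_i$. The term $c'$ in (7) for $E'$ has the same $Q$-factor as the term $c$ for $E$. Therefore
$$P_\Sigma^{\ell n}(x,E')\ge\exp\{-\ell n(2L+5\delta+K|v|^2)-O(\log n)\}.$$
For large $n$, the set $E'$ lies in the ball of radius $2\delta\ell n$ about $x+\ell n(\beta+v)$. Letting $\delta\downarrow0$ in (5) completes the proof. □

The second bound below is the central estimate of the paper. It converts a bound on how far a path can go into a bound on how long it can stay away from the origin.

**PROPOSITION 2.6.** *If $\theta>0$, then every path $q$ satisfies*
$$\theta\|q\|\le U(q(0))+I(q),\qquad \theta^2\operatorname{Leb}\{t:q(t)\ne0\}\le K\,[U(q(0))+I(q)].\tag{9}$$

PROOF. The first bound follows from (1) and concatenation. For the second, assume that $I(q)<\infty$, and suppose first that $q$ does not vanish on $[0,T]$.

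Let $g(t)=L_{\Sigma(q(t))}(\dot q(t))$ and $K_2=K_0(1+K_1)^2$. Since $\theta\le K_1$, both $\theta/(2K_2)$ and $\theta^2/(4K_2)$ are at most $1/K_0$. Define
$$\eta(t)=\frac{\theta}{2K_2}\,\mathbb I\{g(t)\le1/K_0\},\qquad\kappa(t)=\exp\int_0^t\frac{\eta(t')}{|q(t')|}\,dt',\qquad\zeta(t)=\int_0^t\kappa(t')\,dt',$$
and define an expanded path by $\tilde q(\zeta(t))=\kappa(t)q(t)$.

At time $\zeta(t)$ this path lies in the facet of $q(t)$, and its velocity is $\dot q(t)+\eta(t)q(t)/|q(t)|$. It starts at $q(0)$. Lemma 2.5 and (1) therefore give
$$W(t):=U(q(0))+\int_0^t\kappa\,(2g+K_2\eta^2)\,dt'\ \ge\ U(\kappa(t)q(t))\ \ge\ \theta\kappa(t)|q(t)|.$$
The function $u=W/\kappa$ thus satisfies $u\ge\theta|q|$. Hence, almost everywhere,
$$\dot u=2g+K_2\eta^2-\frac{\eta u}{|q|}\le2g+K_2\eta^2-\theta\eta\le3g-\frac{\theta^2}{4K_2}.$$
Where $\eta=0$, the last inequality holds because $g>1/K_0$. Integrating, and using $u(T)\ge0$, we obtain
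$$\frac{\theta^2T}{4K_2}\le U(q(0))+3I(q).$$

In general, apply this bound to compact intervals that exhaust each component of $\{q\ne0\}$, and sum over the components. If a component begins at a zero of $q$, then the term involving $U$ tends to zero by (1). □

### 2.3. Proof of Theorem 2.2

The chain is aperiodic by (A2). We use the following standard fact ([19], Chapter 15). Geometric ergodicity is equivalent to $\mathsf E_0[e^{b\tau}]<\infty$ for some $b>0$. It is also equivalent to the existence of a finite set whose return time has an exponential moment from each of its points.

*(a)$\Rightarrow$(b).* Under positive recurrence, $\pi(rO)\ge\pi(0)\mathsf P_0\{\Phi^r(T)\in O\}$ for all $T$. Proposition 2.1(i) gives, for each open set $O$,
$$\liminf_{r\to\infty}r^{-1}\log\pi(rO)\ge-\inf_OU.\tag{10}$$
For $O=\{|x|>1\}$ the right side is $-\theta$, so an exponential moment forces $\theta>0$. This also proves the last assertion of the theorem when $\theta=0$.

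*(b)$\Rightarrow$(c).* By (1) and the second bound in (9), a path of zero action with $|q(0)|\le1$ vanishes before time $K/\theta^2$. By the first bound, it then remains at zero.

*(c)$\Rightarrow$(d).* By Proposition 2.1(iii), the action is bounded away from zero on the set $\{|q(0)|\le1,\ |q(T_0)|\ge1/2\}$. Put $n(x)=\lfloor T_0|x|\rfloor$. By Proposition 2.1(ii), there is $\gamma>0$ such that, for large $|x|$,
$$\mathsf P_x\{|\Phi(n(x))|\ge|x|/2\}\le e^{-\gamma|x|}.$$
Let $a=\gamma/(1+DT_0)$ and $b=a/(4T_0)$. Outside a finite set $C$ we have $n(x)\ge1$ and
$$\mathsf E_x\big[e^{bn(x)+a|\Phi(n(x))|}\big]\le e^{a|x|/4}(e^{a|x|/2}+1)\le e^{a|x|}.$$
Iterate this inequality until the sampled chain enters $C$. It follows that the hitting time $\sigma_C$ satisfies $\mathsf E_x[e^{b\sigma_C}]\le e^{a|x|}$. Since jumps are bounded, the return time to $C$ has an exponential moment.

*(d)$\Rightarrow$(a).* As in [13], this follows from boundedness of the jumps:
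$$\sum_x\pi(x)e^{a|x|}=\pi(0)\mathsf E_0\Big[\sum_{k<\tau}e^{a|\Phi(k)|}\Big]\le\mathsf E_0[\tau e^{aD\tau}].$$

It remains to prove the stationary LDP, for which we follow the scheme of Freidlin and Wentzell [12]. The lower bound is (10).

Let $E$ be closed, and let $0<\alpha<\inf_EU$. By (a), there is $R_0$ such that $\pi\{|x|>R_0r\}\le e^{-\alpha r}$ for large $r$. By (9), there is $T$ such that every path on $[0,T]$ with $|q(0)|\le R_0$ and $I(q)\le\alpha$ visits the origin. Such a path satisfies $U(q(T))\le\alpha$, so it does not end in $E$. Stationarity and Proposition 2.1(ii) give
$$\pi(rE)\le e^{-\alpha r}+\max_{|y|\le R_0r}\mathsf P_y\{\Phi^r(T)\in E\}\le e^{-\alpha r+o(r)}.$$

To see that $U$ is good, note that by Proposition 2.1 some path from the origin has zero action. By (9) this path is identically zero, so waiting at the origin is free. Again by (9), any path from the origin with action at most $\alpha+1$ can be replaced by one of fixed duration $K(\alpha+1)/\theta^2$, with the same endpoint and no larger action. Thus $\{U\le\alpha\}$ is a continuous image of a compact set. The limit of $r^{-1}\log\pi\{|x|\ge r\}$ follows from the LDP and the homogeneity of $U$. □

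### 2.4. Proof of Theorem 2.3

Suppose that a sequence of scaled trajectories converges uniformly to $z$. Then $f_m(\Phi^r)\to f_m(q)$ uniformly, and the indicator of mode $m$ converges weakly to $\dot\nu_m$. Therefore
$$r^{-1-p}S(\lfloor rt\rfloor)\to\mathcal A_F(z|_{[0,t]})\qquad\text{uniformly in }t\le T.\tag{11}$$
Rescaling a path by $\kappa$ multiplies $\mathcal A_F$ by $\kappa^{1+p}$. Hence, if $\Theta<\infty$, every path of finite action from the origin satisfies
$$\mathcal A_F(z)\le\Theta\,I(z)^{1+p}.\tag{12}$$

*The constant $\Theta$.* If the upper limit in (i) is not positive, then (11) and Proposition 2.1(iv) give $\Theta=0$.

Otherwise, there are states $y_k$ with a common mode $m$ such that $|y_k|\to\infty$, $y_k/|y_k|\to y$ and $f_m(y)>0$. Go from $0$ to $y_k$ in $n_0|y_k|$ steps, and remain there for $T|y_k|$ steps, where $T$ is an integer. A subsequential limit has finite action and satisfies $\mathcal A_F\ge Tf_m(y)-C$, with $C$ independent of $T$. Taking $T$ large and rescaling proves (i).

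If $\theta>0$, then (9) gives $\int|q|^p\,dt\le K\theta^{-2-p}$ for every path admitted in (2). Hence $\Theta<\infty$, and the upper bound in (v) holds.

For any $h<1/\theta$, some path admitted in (2) reaches $|q|=h$. Since $q$ is $D$-Lipschitz, $\int|q|^p\,dt\ge h^{1+p}/((1+p)D)$. Together with (11), this gives the lower bound in (v), and shows that $\Theta=\infty$ in (iv).

*Reductions.* Each of the states $x$ and $0$ can be reached from the other along a fixed trajectory. This changes $n$ and $t_n$ by bounded amounts, and probabilities by bounded factors. We may therefore take $x=0$. We may also assume that $F$ is not constant.

Suppose for now that $\theta>0$. Under $\mathsf P_0$, put $A=S(\tau)$ and $A^*=\max_{0\le k\le\tau}S(k)$. The variable $A$ has mean zero. It has moments of all orders, since $|A|\le C\tau^{1+p}$. If $A=0$ almost surely, then inserting a self-loop in an excursion shows that $F\equiv\phi$. Hence $0<\sigma^2<\infty$.

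Let $t=t_n$ be as in (iii), and for $B\in(0,\infty)$ define
$$h_n(B):=\min_{0\le y\le t}\Big\{\frac{(t-y)^2}{2\sigma^2n}+By^s\Big\}.$$
This is of order $\min(t^2/n,t^s)$, so $h_n(B)\to\infty$ and $h_n(B)=o(n)$. The ratio $h_n(B)/h_n(B')$ lies between $1$ and $B/B'$. If $t\sim n\varepsilon$, then $h_n(B)\sim B(n\varepsilon)^s$. Parts (ii) and (iii) thus follow from the two bounds
$$\log\mathsf P_0\{S(n)\ge t\}\le-(1-o(1))h_n(B),\qquad B<\Theta^{-s},\tag{13}$$
$$\log\mathsf P_0\{S(n)\ge t\}\ge-(1+o(1))h_n(B),\qquad B>\Theta^{-s}.\tag{14}$$
As in [2, 3], the upper bound uses regeneration at the origin.

*One excursion.* Let $B<\Theta^{-s}$. Choose $T$ so that $\mathsf P_0\{\tau>rT\}\le e^{-Br}$ for large $r$. Let $\mathcal K$ be the compact set of paths from the origin on $[0,T]$ with action at most $B$.

By (12), every initial segment of a path in $\mathcal K$ satisfies $\mathcal A_F\le\Theta B^{1+p}<1$. By (11) and compactness there is $\delta>0$ such that, for large $r$, we have $\max_{k\le rT}S(k)<r^{1+p}$ whenever $Z^r$ is within $\delta$ of $\mathcal K$. Proposition 2.1(ii) now gives $\mathsf P_0\{A^*\ge r^{1+p}\}\le e^{-Br+o(r)}$. Since $B$ was arbitrary, Hölder's inequality yields
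$$\mathsf E_0\big[(1+A^2)e^{B(A^*)^s}\big]<\infty,\qquad B<\Theta^{-s}.\tag{15}$$

*Proof of (13).* Fix $\epsilon=1/k$ with $k\ge3$ an integer, and put $M=2B/\epsilon$. Choose $\delta\in(0,\epsilon]$ with $M\delta^{1-s}\le B$. Let $(A_i,A_i^*)$ be the copies of $(A,A^*)$ given by successive excursions. Call the $i$th excursion *big* if $A_i^*>\delta t$, and *small* otherwise. Define
$$X_j=\sum_{i\le j}A_i\mathbb I\{i\text{ small}\},\qquad Y_j=\sum_{i\le j}A_i^*\mathbb I\{i\text{ big}\}.$$

Let $n'=\lceil(1+\epsilon)n/\mathsf E_0[\tau]\rceil$. Outside an event of probability at most $e^{-cn}$, with $c>0$, the first $n'$ excursions last beyond time $n$. Considering separately whether the excursion in progress is big or small, we then have
$$S(n)\le\max_{j\le n'}(X_j+Y_j)+\delta t.\tag{16}$$

For $0\le\lambda\le Mt^{s-1}$, put
$$\xi_i=\lambda A_i\mathbb I\{i\text{ small}\}+B(A_i^*)^s\mathbb I\{i\text{ big}\}.$$
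Since $\mathsf E[A]=0$, Taylor's formula gives
$$\mathsf E[e^{\xi_1}]\le1+\tfrac12\lambda^2\mathsf E[A^2e^{\lambda A^*};\text{small}]+\mathsf E[\lambda|A|+e^{B(A^*)^s};\text{big}].$$
On a small excursion, $\lambda A^*\le B(A^*)^s$. By (15) and dominated convergence, the first expectation on the right tends to $\mathsf E[A^2]$, uniformly in $\lambda$. The second is $o(1/n)$, by (15) with a larger value of $B$ and the bound $t\ge\sqrt n$.

Subadditivity of $y\mapsto y^s$ gives $\sum_{i\le j}\xi_i\ge\lambda X_j+BY_j^s$. Put $\bar\sigma^2=(1+\epsilon)^3\sigma^2$. For large $n$, the maximal inequality for nonnegative supermartingales gives
$$\mathsf P\{X_j\ge u\text{ and }Y_j\ge y\text{ for some }j\le n'\}\le\exp\{1-\lambda u-By^s+\tfrac12\lambda^2\bar\sigma^2n\}.\tag{17}$$
When $\lambda=0$, the condition on $X_j$ can be omitted.

Let $t'=(1-2\epsilon)t$. If (16) holds and $S(n)\ge t$, then one of the following occurs for some $j\le n'$:

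- $Y_j\ge t'$;
- $Y_j\ge y$ and $X_j\ge u:=t'-y\ge\epsilon t$, where $y$ is a nonnegative multiple of $\epsilon t$.

In the first case take $\lambda=0$. In the second take $\lambda=\min\{u/(\bar\sigma^2n),Mt^{s-1}\}$, so that
$$\lambda u-\tfrac12\lambda^2\bar\sigma^2n\ge\tfrac12\lambda u\ge\min\{u^2/(2\bar\sigma^2n),\,Bt^s\}.$$
There are at most $k$ cases in all. By (17), each has probability at most $\exp\{1-(1-2\epsilon)^2(1+\epsilon)^{-3}h_n(B)\}$. The term $e^{-cn}$ is negligible, and $\epsilon$ is arbitrary. This proves (13).

*Proof of (14).* Let $y$ attain the minimum in $h_n(B)$, and put $u=t-y$. Then $u=o(n)$.

Since $B>\Theta^{-s}$, there is a path $z$ from the origin, on some interval $[0,T]$, with $I(z)\le1$ and $\mathcal A_F(z)>B^{-1-p}$. Put $r=\max\{By^s,h_n(B)^{1/2}\}$ and $n_1=\lfloor rT\rfloor$, so that $n_1=o(n)$. By (11) and Proposition 2.1(i),
$$\mathsf P_0\{S(n_1)\ge y\}\ge e^{-(1+o(1))r}.\tag{18}$$

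Next, let $\mathcal N$ be a standard normal variable. For fixed $a>0$,
$$\lim_{k\to\infty}\mathsf P_0\{S(k)\ge a\sigma\sqrt k,\ \Phi(k)=0\}=\pi(0)\mathsf P\{\mathcal N\ge a\}.$$
This follows from the regenerative central limit theorem. Indeed, $P^j(0,\cdot)\le\pi/\pi(0)$ for all $j$. Hence the last $\lfloor k^{1/4}\rfloor$ summands contribute $o(\sqrt k)$ in mean, and $\Phi(k)$ is asymptotically independent of the earlier summands.

Fix $\epsilon>0$, and choose $a$ so large that this limit exceeds $e^{-(1+\epsilon)a^2/2}$. Divide the first $n-n_1$ steps into
$$j=1+\lfloor(1+\epsilon)u^2/(a^2\sigma^2n)\rfloor$$
blocks whose lengths differ by at most one. These lengths tend to infinity. Require each block, of length $k$ say, to end at the origin and to contribute at least $a\sigma\sqrt k$. The total is then at least $(1-o(1))a\sigma\sqrt{jn}$, which exceeds $u$ for large $n$. Thus
$$\mathsf P_0\{S(n-n_1)\ge u,\ \Phi(n-n_1)=0\}\ge\exp\{-(1+\epsilon)^2u^2/(2\sigma^2n)-O(1)\}.$$
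Combining this with (18), by the Markov property, proves (14).

*The case $\theta=0$.* Under the assumptions of (iv) we have $\Theta=\infty$. For any $B>0$, the argument for (18) then applies with $y=2n\varepsilon$ and $r=By^s$. By the ergodic theorem and aperiodicity,
$$\mathsf P_0\{S(n-n_1)\ge-n\varepsilon/2,\ \Phi(n-n_1)=0\}\to\pi(0).$$
The lower limit in (3) is therefore at least $-B(2\varepsilon)^s$. Letting $B\downarrow0$ completes the proof. □

## 3. Application to control-variates and networks

### 3.1. Multiple control-variates

For a $\pi$-integrable function $V$, the function
$$F_V:=F-(V-PV)$$
has mean $\phi$. Denote its time average by $\phi_n^V$. In [18] two choices of $V$ are used, one for each tail. In [14] a single estimator is built from the fluid value function. Theorem 2.3 determines what a single estimator can achieve.

Let $\mathcal V$ be a finite-dimensional space of $C^1$ functions on $\mathbb R_+^d$, each positively homogeneous of degree $1+p$. The quadratic forms are an example when $p=1$. For a large function $G$ of degree $p$, define
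$$\|G\|_*:=\max\{\Theta(G),\Theta(-G)\}.$$

**THEOREM 3.1.** *Suppose that $\theta>0$, and that $F$ is a large function of degree $p$. Then:*

(i) *For each $V\in\mathcal V$, $x\in\mathsf X$ and $\varepsilon>0$,*
$$\lim_{n\to\infty}n^{-s}\log\mathsf P_x\{|\phi_n^V-\phi|\ge\varepsilon\}=-(\varepsilon/\|F_V\|_*)^s.$$
*The limit is finite unless $F_V(y)=o(|y|^p)$.*

(ii) *The function $V\mapsto\|F_V\|_*$ is convex, and attains its minimum on $\mathcal V$.*

(iii) *If $z$ is a path of zero action from $y$ to the origin, then*
$$|V(y)-\mathcal A_F(z)|\le2\,U(y)^{1+p}\,\|F_V\|_* .$$

In (iii), $\mathcal A_F(z)$ is the fluid value of $y$ along $z$. Approximating the fluid value function is therefore necessary for a small error constant. If two paths of zero action from the same point to the origin have different values, then $\|F_V\|_*$ has a positive lower bound, however many control-variates are used.

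PROOF. Let $\bar\xi_m$ be the mean jump in mode $m$. The gradient of $V$ is continuous and homogeneous of degree $p$, so
$$V(y)-PV(y)=-\nabla V(y)\cdot\bar\xi_{m(y)}+o(|y|^p).$$
Hence $F_V$ is a large function of degree $p$. Also, $V$ is $\pi$-integrable by Theorem 2.2. Part (i) follows on applying Theorem 2.3 to $\pm F_V$.

By (2), $\|\cdot\|_*$ is a seminorm. The distance in a seminorm to a finite-dimensional subspace is attained, which gives (ii).

For (iii), note that $\Phi(n)-\sum_m\bar\xi_mN_m(n)$ is a martingale with bounded increments. Azuma's inequality and Proposition 2.1(i) show that a path of zero action satisfies $\dot q=\sum_m\bar\xi_m\dot\nu_m$. By the chain rule,
$$\mathcal A_{F_V}(z)=\mathcal A_F(z)-V(y).$$
Choose a path $z'$ from the origin to $y$ with $I(z')\le U(y)+\delta$. Apply (12), for $\pm F_V$, to $z'$ and to $z'$ followed by $z$. Subtracting, and letting $\delta\downarrow0$, gives the bound. □

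### 3.2. Application to simulation of networks

We first verify (N2) for the policies named in the Introduction. Ties are broken in a fixed order.

Under static priorities or longest-queue-first, removing jobs from the unserved buffers at a station does not change the buffer selected there.

Under MaxWeight there is a finite list of schedules, each a set of buffers, which together cover all of the buffers. The policy serves the nonempty buffers in the first schedule $\mathcal S$ that maximizes $\sum_{i\in\mathcal S}c_ix_i$, where the $c_i$ are positive rationals. Removing jobs from unserved buffers preserves the weight of $\mathcal S$ and does not increase any other weight. Hence $\mathcal S$ is still the first maximizer.

Condition (N1) is immediate in each case.

PROOF OF THEOREM 1.1. Take the mode to be $\mu(x)$. Then (N1) gives (A1).

The choice of uniformization rate gives $P(x,x)>0$. By (N3), a job can be added to any buffer, either directly or by moving a new arrival along a route. This gives (A2).

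Let $w_i$ be the least number of services that can take a job from buffer $i$ to the exit. Suppose that $y\ge x$ and $\mu(y)\ne\mu(x)$. By (N2), some buffer with $y_i>x_i$ is being served at $y$. A completion there, routed along a shortest route to the exit, leads to a state $y'\ge x$ with $w\cdot y'=w\cdot y-1$. This is (A3).

Since $\mu(y)\ne0$ for $y\ne0$, moves of the same kind lead from any state to the origin. The chain is therefore irreducible.

The conclusions now follow from Theorems 2.2 and 2.3, with $p=1$ and $B=\Theta^{-1/2}$. □

For the $M/M/1$ queue in heavy traffic, unit action produces a queue of size $1/\theta$, which then drains at a speed of order $\theta$. The area is of order $\theta^{-3}$. The exponent $3/2$ in Theorem 1.1 therefore cannot be improved.

## 4. Conclusions

For the networks considered here, the tail exponent $\theta$ decides between two regimes. If $\theta>0$, then the network is geometrically ergodic, its fluid limits drain, and the probability of overestimating the mean population is $\exp\{-(B+o(1))\sqrt{n\varepsilon}\}$ with $B>0$. If $\theta=0$, then there is no exponential moment, geometric ergodicity fails, and the error probability decays more slowly than $e^{-c\sqrt n}$ for every $c>0$.

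The constant $\Theta$ is characterized variationally and bounded in terms of $\theta$, but it is not given in closed form. The assumptions also exclude some natural models. Condition (N3) fails for a priority re-entrant line unless a stream of arrivals, however small, is added at each buffer. Back-pressure policies can violate (N2), and multiclass FIFO networks require a different state space. The methods used here do not settle whether an exponential tail implies geometric ergodicity in every priority or FIFO network.
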